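\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sob}{s_{\mathrm{Sob}}}

\begin{document}

\title[Mixed-norm Strichartz estimates on Zoll manifolds]
{Mixed-norm Strichartz estimates for the Schr\"odinger equation on Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal loss of derivatives in the $L^p_tL^q_x$ estimates for the
Schr\"odinger equation on Zoll manifolds. The result covers all $p,q\ge2$ in dimensions
$d\ge3$, and on surfaces it covers all pairs outside an explicit part of the strip
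$14/3<q<8$. The case $p=q$ is a theorem of Huang and Sogge. The main new ingredient is an
$L^4_tL^8_x$ estimate on Zoll surfaces with the optimal exponent $1/4$, which we deduce from
a bound for periodic solutions in one dimension on short spatial intervals. We also obtain
scale-invariant endpoint estimates and the exact logarithmic loss at $p=4$. For the
remaining pairs our bounds are within $1/30$ of a derivative of the necessary condition,
and we show that closing this gap is equivalent to a one-dimensional inequality.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed Riemannian manifold $(M,g)$ of dimension $d\ge2$, and write
$P=\sqrt{-\Delta_g}$. Given $2\le p,q\le\infty$, we ask for which $s$ one has
\begin{equation}\label{str}
\|e^{-it\Delta_g}f\|_{L^p_tL^q_x([0,1]\times M)}\lesssim\|f\|_{H^s(M)},
\end{equation}
where the norm in $x$ is taken first. Burq, G\'erard and Tzvetkov \cite{BGT} showed that
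$s=1/p$ suffices on every $M$ if the pair is admissible, that is, if
$\frac2p=d(\frac12-\frac1q)$ and $q<\infty$.

Much more is true when $M$ is a Zoll manifold, meaning that its geodesics are all closed and
have the same minimal period. The relevant exponents are
\begin{equation}\label{exps}
\sigma(q)=\max\bigl\{\tfrac{d-1}2(\tfrac12-\tfrac1q),\ \tfrac{d-1}2-\tfrac dq\bigr\},
\qquad \sob(p,q)=\tfrac d2-\tfrac dq-\tfrac2p,
\end{equation}
and
\[
\mu(p,q)=\max\{\sigma(q),\ \sob(p,q)\}.
\]
Here $\sigma(q)$ is the exponent in Sogge's spectral cluster bounds \cite{So88}. Its two
branches meet at $q_c=\frac{2(d+1)}{d-1}$. The exponent $\sob$ is the one dictated by
scaling. Huang and Sogge \cite{HS} proved that on a Zoll manifold \eqref{str} holds for
$p=q$ and $s>\mu(q,q)$, and that this threshold is optimal. The case $p=q=4$ goes back to
\cite{BGT}.

Our purpose is to remove the restriction $p=q$. When $d=2$ there is an exceptional set of
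pairs,
\begin{equation}\label{R}
\mathcal R=\bigl\{(p,q):\ \tfrac{14}3<q<8,\ \ \tfrac5p+\tfrac2q>\tfrac32\bigr\},
\end{equation}
which contains no pair with $p=q$.

\begin{theorem}\label{main}
Let $(M,g)$ be a smooth Zoll manifold of dimension $d\ge2$ and let $2\le p,q\le\infty$.
Then \eqref{str} fails for $s<\mu(p,q)$. It holds for every $s>\mu(p,q)$ if $d\ge3$, or if
$d=2$ and $(p,q)\notin\mathcal R$. If $d=2$ and $(p,q)\in\mathcal R$, it holds for every
$s>\frac25-\frac6{5q}$, a threshold which exceeds $\mu(p,q)$ by at most $\frac1{30}$.
\end{theorem}

For admissible pairs the theorem replaces the loss $1/p$ of \cite{BGT} by the optimal
threshold
\[
\sigma(q)=\max\bigl\{\tfrac{d-1}{dp},\ \tfrac2p-\tfrac12\bigr\}.
\]
This applies to all admissible pairs if $d\ge3$, and to those with $q\notin(\frac{14}3,8)$
if $d=2$.

Let us indicate which parts of Theorem~\ref{main} need a new argument. Huang and Sogge
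\cite[\S2]{HS} also proved an estimate in the reversed norm $L^q_xL^4_t$; see \cite{CE} for
other reversed-norm bounds on spheres. If $d\ge3$, then $q_c\le4$, and Minkowski's
inequality lets one exchange the two norms at $q=q_c$. Thus the case $d\ge3$ is a short
consequence of their argument. On surfaces $q_c=6$, and Minkowski's inequality goes the wrong
way. Interpolation and the inequalities of H\"older and Sobolev, applied to the theorem of
\cite{HS}, give the optimal exponent when $p\ge14/3$ or $q\le14/3$. The main point of this
paper is to go beyond that range. For instance, on every Zoll surface we obtain
\begin{equation}\label{48}
\|e^{-it\Delta_g}f\|_{L^4_tL^8_x}\lesssim_\e\|f\|_{H^{1/4+\e}},\qquad
\|e^{-it\Delta_g}f\|_{L^4_tL^\infty_x}\lesssim_\e\|f\|_{H^{1/2+\e}}.
\end{equation}
The $L^{14/3}_{t,x}$ estimate of \cite{HS} and Sobolev embedding give $9/28$ and $4/7$ in
place of $1/4$ and $1/2$.

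The proof also yields endpoint results. To state them, put
\[
\sigma_*(q)=\sigma(q)\ \text{ if } d\ge3,\qquad
\sigma_*(q)=\max\bigl\{\sigma(q),\tfrac25-\tfrac6{5q}\bigr\}\ \text{ if } d=2 .
\]

\begin{theorem}\label{endpoint}
Let $(M,g)$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(i)] If $p<\infty$ and $\sob(p,q)>\sigma_*(q)$, then \eqref{str} holds with
$s=\sob(p,q)=\mu(p,q)$.
\item[(ii)] Let $q_c\le q\le\infty$ if $d\ge3$, and $8<q\le\infty$ if $d=2$. Then for
$\la\ge2$,
\[
\bigl\|e^{-it\Delta_g}\mathbf 1_{[0,\la]}(P)\bigr\|_{L^2(M)\to L^4_tL^q_x([0,1]\times M)}
\approx\la^{\sigma(q)}(\log\la)^{1/4}.
\]
\end{enumerate}
\end{theorem}

As explained in \cite{HS}, the method of Herr \cite{He} gives the cases $p=q>4$, $d\ge3$,
and $p=q\ge6$, $d=2$, of (i). The upper bound in (ii) uses Demeter's recent determination
\cite{De} of the $\Lambda(4)$ constant of the squares. Nothing else in the paper depends on
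that result.

One expects $\mu(p,q)$ to be the threshold in $\mathcal R$ as well. We do not prove this.
We do show that the question is the same for the round sphere as for the whole class of Zoll
surfaces, and that it is one-dimensional.

\begin{theorem}\label{equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] On the round sphere $S^2$, \eqref{str} holds for $(p,q)=(4,6)$ and all $s>1/6$.
\item[(b)] For all $\e>0$, $\la\ge1$ and intervals $I$ with $\la^{-1}\le|I|\le1$,
\[
\Bigl\|\sum_{\la\le n<2\la}a_ne^{i(ny+n^2t)}\Bigr\|_{L^4_tL^6_y([0,2\pi]\times I)}
\lesssim_\e\la^\e|I|^{1/6}\|a\|_{\ell^2}.
\]
\item[(c)] On every Zoll surface, \eqref{str} holds for all $2\le p,q\le\infty$ and
$s>\mu(p,q)$.
\end{enumerate}
\end{theorem}

Statement (b) would follow from an $L^4_tL^\infty_y$ Strichartz estimate on the circle with
loss $\la^\e$. To our knowledge that estimate is open.

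We now describe the proof for surfaces. From \cite{HS} we take the idea of comparing with
the Schr\"odinger equation on the circle, and the use of an angular Whitney decomposition in
the manner of Tao, Vargas and Vega \cite{TVV}. The difference is that we also localize in
space. Waves of frequency $\la$ whose directions lie within an angle $\theta$ behave like a
solution on the circle, for all times, on each rectangle of size
$(\la\theta^2)^{-1}\times(\la\theta)^{-1}$. A bilinear $L^2$ estimate of H\"ormander's type
\cite{Ho} sums these rectangles without loss. We are left with mixed-norm estimates on short
intervals of the circle. These are proved by combining the arithmetic of the squares, the
Euclidean $L^4_tL^\infty_y$ estimate, and the decoupling theorem of Bourgain and Demeter
\cite{BD}.

\section{Proof of Theorems~\ref{main} and \ref{endpoint}}\label{sec2}

In this section we reduce the upper bounds to a dyadic proposition, and we prove that
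proposition for $d\ge3$. The lower bounds are proved in Section~\ref{sec4}.

Since the flow is unitary on $H^s$, the interval $[0,1]$ in \eqref{str} can be replaced by
any other bounded interval. We may therefore dilate the metric so that the geodesics have
length $\pi/2$. By \cite{DG,We,CdV} there is then an integer $\alpha$ such that each large
eigenvalue of $P$ is within $O(1/n)$ of an integer $n\equiv\alpha\pmod 4$. Put
\[
E_n=\mathbf 1_{[n-\frac12,n+\frac12)}(P),\qquad U(t)=\sum_{n\ge0}e^{itn^2}E_n,\qquad
V=\sum_{n\ge0}(P^2-n^2)E_n .
\]
The operator $V$ is a bounded function of $P$, and
\[
e^{-it\Delta_g}=\sum_{m\ge0}\frac{(it)^m}{m!}U(t)V^m,\qquad
U(t)=\sum_{m\ge0}\frac{(-it)^m}{m!}e^{-it\Delta_g}V^m .
\]
Hence it is equivalent to prove the upper and lower bounds for $U(t)$, with $t$ in
$\T=\R/2\pi\Z$. We give $\T$ its probability measure.

For $\la\ge1$ let $\Pi_\la=\sum_{\la\le n<2\la}E_n$, and define
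\[
S_{p,q}(\la)=\|U(t)\Pi_\la\|_{L^2(M)\to L^p_tL^q_x(\T\times M)} .
\]
We shall use Sogge's bound \cite{So88} and Bernstein's inequality:
\begin{gather}
\|E_nf\|_{q}\lesssim(1+n)^{\sigma(q)}\|E_nf\|_2,\label{sogge}\\
\|\Pi_\la f\|_q\lesssim\la^{\frac dr-\frac dq}\|\Pi_\la f\|_r,\qquad 2\le r\le q\le\infty.
\label{bern}
\end{gather}
Let $K_p(\la)$ be the least constant such that
\[
\Bigl\|\sum_{\la\le n<2\la}a_ne^{in^2t}\Bigr\|_{L^p(\T)}\le K_p(\la)\|a\|_{\ell^2}.
\]
Bourgain \cite{B89} and Demeter \cite[Theorem 1.1]{De} proved, respectively, that
\begin{align}
K_p(\la)&\lesssim_p\la^{\frac12-\frac2p},\qquad p>4,\label{Kp}\\
K_4(\la)&\lesssim(\log2\la)^{1/4}.\label{K4}
\end{align}

\begin{proposition}\label{dyadic}
Let $q_c\le q\le\infty$ if $d\ge3$, and $8<q\le\infty$ if $d=2$. Then
\begin{equation}\label{key1}
S_{p,q}(\la)\lesssim\la^{\sigma(q)}K_p(\la),\qquad 4\le p\le\tfrac{16}3 .
\end{equation}
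Moreover, if $d=2$, then
\begin{equation}\label{key2}
S_{r,r}(\la)\lesssim\la^{1-\frac4r},\qquad\tfrac{14}3<r\le6 .
\end{equation}
\end{proposition}

We first deduce the upper bounds in the two theorems. The one in
Theorem~\ref{endpoint}(ii) follows from \eqref{key1} and \eqref{K4} by summing over dyadic
frequencies, since $\sigma(q)>0$.

Next, let $\mathcal G$ be the set of points $(\frac1p,\frac1q)\in[0,\frac12]^2$ for which
\begin{equation}\label{scale}
S_{p,q}(\la)\lesssim\la^{\sob(p,q)} .
\end{equation}
It contains $(0,\frac12)$, and it is convex by the Riesz--Thorin theorem for mixed norms
\cite{BP}. By \eqref{bern} it is stable under decreasing $1/q$. By
Proposition~\ref{dyadic} and \eqref{Kp}, its closure contains $(\frac14,\frac1{q_c})$ if
$d\ge3$, and it contains $(\frac14,\frac18)$ and $(\frac3{14},\frac3{14})$ if $d=2$. Thus
$\mathcal G$ contains the interior of the polygon with vertices
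\begin{align*}
&(0,0),\ (\tfrac14,0),\ (\tfrac14,\tfrac1{q_c}),\ (0,\tfrac12)&&\text{if }d\ge3,\\
&(0,0),\ (\tfrac14,0),\ (\tfrac14,\tfrac18),\ (\tfrac3{14},\tfrac3{14}),\ (0,\tfrac12)
&&\text{if }d=2.
\end{align*}
This polygon is exactly the set where $\sob(p,q)\ge\sigma_*(q)$. Using \eqref{bern} again
for $q=\infty$, we get \eqref{scale} for every pair in Theorem~\ref{endpoint}(i).

Fix such a pair and put $s=\sob(p,q)$. Choose $a>0$ so small that the pairs $(p_\pm,q)$,
where $\frac1{p_\pm}=\frac1p\pm\frac a2$, satisfy the same hypotheses. Note that
$\sob(p_\pm,q)=s\mp a$. With $\la$ ranging over $1,2,4,\dots$, let
\[
F_\pm(t)=\Bigl(\sum_\la\la^{\pm2a}\|U(t)\Pi_\la f\|_q^2\Bigr)^{1/2}.
\]
Minkowski's inequality and \eqref{scale} give
$\|F_\pm\|_{L^{p_\pm}(\T)}\lesssim\|f\|_{H^s}$. Also,
\[
\sum_\la\|U(t)\Pi_\la f\|_q\le\sum_\la\min\{\la^{-a}F_+(t),\la^aF_-(t)\}
\lesssim\bigl(F_+(t)F_-(t)\bigr)^{1/2}.
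\]
The term $E_0f$ is controlled by \eqref{sogge}, so H\"older's inequality in $t$ proves
Theorem~\ref{endpoint}(i).

It follows that \eqref{str} holds whenever
\begin{equation}\label{suff}
s>\max\{\sigma_*(q),\sob(p,q)\}.
\end{equation}
Indeed, the cases $q=2$ and $p=\infty$ follow from unitarity and Sobolev embedding, and
part (i) covers the other pairs with $\sob(p,q)>\sigma_*(q)$. Suppose that $q>2$ and
$\sob(p,q)\le\sigma_*(q)$. Since $\sob(\infty,q)>\sigma_*(q)$, there is
$\tilde p\in(p,\infty)$ with $\sigma_*(q)<\sob(\tilde p,q)<s$. We apply (i) to
$(\tilde p,q)$ and use H\"older's inequality in $t$.

When $d=2$, we have $\frac25-\frac6{5q}>\sigma(q)$ exactly for $\frac{14}3<q<8$. The
difference is largest at $q=6$, where it equals $\frac1{30}$. Also,
$\frac25-\frac6{5q}>\sob(p,q)$ exactly when $\frac5p+\frac2q>\frac32$. Hence \eqref{suff}
gives the upper bounds in Theorem~\ref{main}.

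\begin{proof}[Proof of Proposition~\ref{dyadic} for $d\ge3$]
Here $2\le q_c\le4\le p$. If $f=\Pi_\la f$, then Minkowski's inequality, the definition of
$K_p$ and \eqref{sogge} yield
\[
\|U(t)f\|_{L^p_tL^{q_c}_x}\le\|U(t)f\|_{L^{q_c}_xL^p_t}
\le K_p(\la)\Bigl\|\Bigl(\sum_n|E_nf|^2\Bigr)^{1/2}\Bigr\|_{q_c}
\lesssim K_p(\la)\la^{\sigma(q_c)}\|f\|_2 .
\]
The case $q>q_c$ follows from \eqref{bern}.
\end{proof}

\section{Proof of Proposition~\ref{dyadic} when $d=2$}\label{sec3}

Given $1\le D\le\la^{1/2}$, we write throughout this section
\begin{equation}\label{params}
\theta=1/D,\qquad L=\la\theta,\qquad N=\la\theta^2 .
\end{equation}
Thus $1\le N\le L$, $L=ND$ and $\la=ND^2$. Sums over $n$ are restricted to $\la\le n<2\la$.
Let $A_{p,q}(\la,D)\ge1$ be the least constant such that
\begin{equation}\label{defA}
\Bigl\|\sum_na_ne^{i(ny+n^2t)}\Bigr\|_{L^p_tL^q_y(\T\times I)}
\le A_{p,q}(\la,D)\,|I|^{1/q}\|a\|_{\ell^2}
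\end{equation}
for an interval $I$ of length $1/N$. The position of $I$ does not matter, because
translating it only changes the arguments of the $a_n$.

We need two results. The first transfers \eqref{defA} to the surface, and the second
estimates the constant in \eqref{defA}.

\begin{proposition}\label{transfer}
If $d=2$ and $4\le p,q<\infty$, then
\[
S_{p,q}(\la)\lesssim\la^{\frac12-\frac2q}\sum_DD^{\frac3q-\frac12}A_{p,q}(\la,D),
\]
where $D$ runs over the powers of $2$ in $[1,\la^{1/2}]$.
\end{proposition}

\begin{proposition}\label{oned}
For every $\e>0$,
\begin{align}
A_{p,q}(\la,D)&\lesssim_\e D^{\frac38-\frac2q+\e}K_p(\la),
&&4\le p\le\tfrac{16}3,\quad 8\le q<\infty,\label{A1}\\
A_{r,r}(\la,D)&\lesssim_\e N^{\frac12-\frac2r}D^\e,&&4<r\le6.\label{A2}
\end{align}
\end{proposition}

These imply Proposition~\ref{dyadic}. For $8<q<\infty$ and small $\e$, \eqref{A1} gives
\[
S_{p,q}(\la)\lesssim\la^{\frac12-\frac2q}K_p(\la)\sum_DD^{\frac1q-\frac18+\e}
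\lesssim\la^{\sigma(q)}K_p(\la),
\]
and the case $q=\infty$ follows from \eqref{bern}. Similarly, for $\frac{14}3<r\le6$ and
small $\e$, \eqref{A2} gives
\[
S_{r,r}(\la)\lesssim\la^{1-\frac4r}\sum_DD^{\frac7r-\frac32+\e}\lesssim\la^{1-\frac4r}.
\]

The proof of Proposition~\ref{oned} uses the following Euclidean lemma. It is close in
spirit to Schippa's smoothing estimates in modulation spaces \cite{Sc}, which are also
derived from decoupling. See \cite{DJLM} for decoupling with mixed norms on both sides.

\begin{lemma}\label{euclid}
For integers $|j|\le2D$, let $F_j$ be Schwartz functions of $(t,y)\in\R^2$ with Fourier
support in $\{(\tau,\xi):|\xi-j|\le2,\ |\tau-\xi^2|\le6\}$. Then for $q\ge8$,
\[
\Bigl\|\sum_jF_j\Bigr\|_{L^{16/3}_tL^q_y(\R^2)}
\lesssim_\e D^{\frac18-\frac1q+\e}\Bigl(\sum_j\|F_j\|_{L^4(\R^2)}^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By Bernstein's inequality in $y$ we may assume that $q=8$. Fix $\chi\in C_0^\infty(\R^2)$
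equal to $1$ on $[-6,6]^2$. Let $M_j$ be the Fourier multiplier with symbol
$\chi(\xi-j,\tau-\xi^2)$, so that $M_jF_j=F_j$. The symbol of $M_j$ is that of $M_0$
composed with the affine map $(\tau,\xi)\mapsto(\tau-2j\xi+j^2,\xi-j)$. Hence the kernels
of the $M_j$ all have the same $L^1$ norm.

For arbitrary functions $G_j$ put $G=\sum_{|j|\le2D}M_jG_j$. The function $M_jG_j$ has
Fourier support in $\{|\xi-j|\le C,\ |\tau-\xi^2|\le C\}$. After the rescaling
$(\tau,\xi)\mapsto(D^{-2}\tau,D^{-1}\xi)$, these sets are boundedly overlapping
$D^{-1}\times D^{-2}$ caps along a fixed arc of the parabola. The $\ell^2$ decoupling
theorem \cite{BD} therefore gives
\begin{equation}\label{e6}
\|G\|_{L^6(\R^2)}\lesssim_\e D^\e\Bigl(\sum_j\|M_jG_j\|_6^2\Bigr)^{1/2}
\lesssim D^\e\Bigl(\sum_j\|G_j\|_6^2\Bigr)^{1/2}.
\end{equation}
On the other hand, we can write
$G(t,\cdot)=\int_{-C}^Ce^{it\kappa}e^{-it\partial_y^2}g_\kappa\,d\kappa$, where
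$\int\|g_\kappa\|_2^2\,d\kappa\approx\|G\|_2^2$. The Strichartz estimate
$\|e^{-it\partial_y^2}g\|_{L^4_tL^\infty_y(\R^2)}\lesssim\|g\|_2$ (see \cite{KT}) and
Plancherel's theorem give
\begin{equation}\label{e2}
\|G\|_{L^4_tL^\infty_y(\R^2)}\lesssim\|G\|_2\lesssim\Bigl(\sum_j\|G_j\|_2^2\Bigr)^{1/2}.
\end{equation}
We interpolate the linear map $(G_j)\mapsto G$, with weight $\frac34$ on \eqref{e6} and
weight $\frac14$ on \eqref{e2}. It maps $\ell^2(L^4)$ to $L^{16/3}_tL^8_y$ with norm
$O_\e(D^\e)$. Taking $G_j=F_j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{oned}]
To prove \eqref{A1}, take $I=[0,1/N]$ and rescale $y$ by $L$ and $t$ by $L^2$. The sum in
\eqref{defA} becomes
\[
v(t,y)=\sum_na_ne^{i(\xi_ny+\xi_n^2t)},\qquad\xi_n=n/L\in[D,2D),
\]
and $I$ becomes $[0,D]$. The function $v$ has period $2\pi L^2$ in $t$. Write $L^p_*$ for
the $L^p$ norm over one period with respect to the probability measure. We must show that
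\begin{equation}\label{goal}
\bigl\|\,\|v(t,\cdot)\|_{L^q([0,D])}\bigr\|_{L^p_*}
\lesssim_\e D^{\frac38-\frac1q+\e}K_p(\la)\|a\|_{\ell^2}.
\end{equation}
Let $v_j$ and $a^{(j)}$ be the parts of $v$ and $a$ with $\xi_n\in[j,j+1)$. For each fixed
$y\in\R$, the definition of $K_p$ gives
\begin{equation}\label{fixedy}
\|v_j(\cdot,y)\|_{L^p_*}\le K_p(\la)\|a^{(j)}\|_{\ell^2}.
\end{equation}

Choose a Schwartz function $\psi$ with $|\psi|\ge1$ on $[0,1]$ and $\hat\psi$ supported in
$[-1,1]$. For $t_0\in\R$ let
\[
F_{j,t_0}(t,y)=\psi(t)\psi(y/D)\,v_j(t_0+t,y).
\]
At each point of its Fourier support we have $|\xi-\xi_n|\le1/D$ and $|\tau-\xi_n^2|\le1$
for some $\xi_n\in[j,j+1)$. Hence $|\xi-j|\le2$ and $|\tau-\xi^2|\le6$. Since $p\le16/3$,
Lemma~\ref{euclid} shows that
\begin{equation}\label{unit}
\|v\|_{L^p_tL^q_y([t_0,t_0+1]\times[0,D])}
\lesssim_\e D^{\frac18-\frac1q+\e}\Bigl(\sum_j\|F_{j,t_0}\|_4^2\Bigr)^{1/2}.
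\end{equation}
The measure $d\nu=D^{-1}|\psi(t)\psi(y/D)|^4\,dt\,dy$ has mass $O(1)$. Since $p\ge4$,
\[
\|F_{j,t_0}\|_4\lesssim D^{1/4}\Bigl(\int|v_j(t_0+t,y)|^p\,d\nu\Bigr)^{1/p}.
\]
By Fubini's theorem and \eqref{fixedy}, the $L^p_*$ norm in $t_0$ of the right side is
$O(D^{1/4}K_p(\la)\|a^{(j)}\|_{\ell^2})$. The $L^p_*$ norm in $t_0$ of the left side of
\eqref{unit} equals the left side of \eqref{goal}. So \eqref{goal} follows from
\eqref{unit} and Minkowski's inequality.

To prove \eqref{A2}, choose $4<r_0<r\le6<r_1$. Applying \eqref{Kp} for each fixed $y$ gives
\[
A_{r_0,r_0}(\la,D)\lesssim\la^{\frac12-\frac2{r_0}}
=N^{\frac12-\frac2{r_0}}D^{1-\frac4{r_0}}.
\]
The scale-invariant Strichartz estimate on the circle (\cite{B93}, see also \cite{KV})
states that the sum in \eqref{defA} has $L^{r_1}(\T^2)$ norm
$O(\la^{\frac12-\frac3{r_1}}\|a\|_{\ell^2})$. Hence
\[
A_{r_1,r_1}(\la,D)\lesssim N^{\frac1{r_1}}\la^{\frac12-\frac3{r_1}}
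=N^{\frac12-\frac2{r_1}}D^{1-\frac6{r_1}}.
\]
We take $r_0$ close to $4$ and $r_1$ close to $6$, and interpolate.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{transfer}.}
We may assume that $\la$ is large. We begin with a standard reduction to oscillatory
integrals, as in \cite[\S5.1]{So17} and \cite{BGT2}.

Fix a small $\delta>0$ and a Schwartz function $\rho$ with $\rho(0)=1$, $\hat\rho\ge0$ and
$\operatorname{supp}\hat\rho\subset(\delta/2,\delta)$. Then $|\rho|\ge\frac12$ on
$[-\frac12,\frac12]$, so $E_nf=\rho(n-P)f_n$ with $\|f_n\|_2\le2\|E_nf\|_2$. By
\cite[Lemma 5.1.3]{So17}, the kernel of $\rho(n-P)$ has the form
\[
n^{1/2}e^{ind_g(x,x')}\mathfrak a_n(x,x')+O(n^{-10}).
\]
Here the $\mathfrak a_n$ are bounded in $C^\infty$ and are supported where
$d_g(x,x')\approx\delta$. The error terms contribute $O(1)$ to $S_{p,q}(\la)$, which is
acceptable.

By compactness it suffices to estimate $U(t)\Pi_\la f$ on a small ball $X$ about a point
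$x_0$. Use normal coordinates centered at $x_0$, write $x'=r(\cos\om,\sin\om)$ with
$r\approx\delta$, and put $\phi(x,\om)=d_g(x,x')-r$. By the Gauss lemma,
\begin{equation}\label{gauss}
\phi(0,\om)=0,\qquad\nabla_x\phi(0,\om)=-(\cos\om,\sin\om).
\end{equation}
Multiply $\mathfrak a_n$ by a cutoff in $x$ that equals $1$ on $X$, and expand the product
in a Fourier series in $x$. The coefficient of $e^{im\cdot x}$ is $O((1+|m|)^{-3})$,
uniformly in $n$ and $x'$. We absorb this coefficient, the volume density and the factor
$(n/\la)^{1/2}e^{inr}$ into $f_n$. We then use the triangle inequality in $m$, and the
Minkowski and Cauchy--Schwarz inequalities in $r$.

In this way we are reduced to the following estimate, with $r$ fixed. Let $\Omega$ be an
interval whose length $c_0$ is a small fixed power of $2$. For intervals $J\subset\Omega$
put
\[
W_J(t,x)=\la^{1/2}\sum_ne^{itn^2}\int_Je^{in\phi(x,\om)}h_n(\om)\,d\om,\qquad
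\|h\|_J^2=\sum_n\|h_n\|_{L^2(J)}^2 .
\]
We must prove that
\begin{equation}\label{model}
\|W_\Omega\|_{L^p_tL^q_x(\T\times X)}
\lesssim\la^{\frac12-\frac2q}\sum_DD^{\frac3q-\frac12}A_{p,q}(\la,D)\,\|h\|_\Omega .
\end{equation}
All constants below are uniform in $r\approx\delta$.

Let $\theta_0$ be the power of $2$ in $[\la^{-1/2},2\la^{-1/2})$. The Whitney decomposition
partitions $\Omega\times\Omega$, up to a null set, into products $J_1\times J_2$ of dyadic
subintervals with a common length $\theta\in[\theta_0,c_0]$. Each pair lies in an interval
of length $4\theta$, and
\begin{equation}\label{whitney}
\text{either}\quad\operatorname{dist}(J_1,J_2)\ge\theta\quad\text{or}\quad\theta=\theta_0 .
\end{equation}
In particular, each interval occurs in $O(1)$ pairs, and
$W_\Omega^2=\sum W_{J_1}W_{J_2}$. By the Cauchy--Schwarz inequality at each scale,
\eqref{model} will follow once we show that, for each pair and with $D=1/\theta$,
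\begin{equation}\label{pair}
\|W_{J_1}W_{J_2}\|_{L^{p/2}_tL^{q/2}_x(\T\times X)}
\lesssim\la^{1-\frac4q}D^{\frac6q-1}A_{p,q}(\la,D)^2\,\|h\|_{J_1}\|h\|_{J_2}.
\end{equation}

Fix a pair. After a rotation we may assume that $J_1,J_2\subset[-4\theta,4\theta]$. By
\eqref{gauss}, the functions
\[
y=\phi(x,0),\qquad z=\partial_\om\phi(x,0)
\]
are coordinates near $x_0$, with bounds independent of the pair. From now on we write
$x=(y,z)$. Taylor's formula gives smooth functions $R$ and $Q$ such that
\begin{equation}\label{taylor}
\phi=y+\om z+\om^2R(x,\om),\qquad\partial_\om\phi=z+\om\,Q(x,\om).
\end{equation}
By \eqref{gauss} we have $\partial_y\phi(0,\om)=\cos\om$, and so $\partial_yQ(0,0)=-1$.
Choose $c_1>0$, independent of the pair, so that the coordinates are defined on
$B=[-c_1,c_1]^2$ and
\begin{equation}\label{curv}
|\partial_yQ+1|\le\tfrac1{16}\qquad\text{for }x\in B,\ |\om|\le c_1 .
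\end{equation}
We take $X$ so small that $X\subset\frac14B$ for every pair, and we take $c_0\le c_1/4$
sufficiently small.

The next lemma is a form of H\"ormander's bilinear estimate \cite{Ho}; compare
\cite[\S3]{HS}. We include the proof because we need it without a factor $\la^\e$ and for
two different frequencies.

\begin{lemma}\label{bilinear}
For $i=1,2$ let $n_i\in[\la,2\la]$ and
\[
T_ig(x)=\la^{1/2}\int_{J_i}e^{in_i\phi(x,\om)}\beta_i(x,\om)g(\om)\,d\om,
\]
where $|\partial_x^\gamma\beta_i|\le C_\gamma$ on $\frac34B\times J_i$ for every $\gamma$.
Then
\[
\|T_1g_1\,T_2g_2\|^2_{L^2(\frac12B)}\lesssim D\,\|g_1\|_2^2\|g_2\|_2^2 .
\]
\end{lemma}

\begin{proof}
Insert a nonnegative cutoff that is supported in $\frac34B$ and equals $1$ on $\frac12B$,
and expand the square. We obtain a quadratic form in $g_1(\om_1)g_2(\om_2)$ with kernel
\[
\mathcal K=\la^2\int e^{i\Phi(x)}\beta(x)\,dx,\qquad
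\Phi=\sum_{i=1}^2n_i\bigl(\phi(x,\om_i)-\phi(x,\om_i')\bigr),
\]
where $\om_i,\om_i'\in J_i$ and $\beta$ lies in a bounded subset of $C_0^\infty$.

Let $\zeta_i=n_i(\om_i-\om_i')$, and let $\Psi_i(x)$ be the average of $\om\,Q(x,\om)$ over
the segment from $\om_i'$ to $\om_i$. By \eqref{taylor},
\[
\Phi=\zeta_1(z+\Psi_1)+\zeta_2(z+\Psi_2)=\eta_1Y+\eta_2Z,
\]
where
\[
\eta_1=\theta\zeta_1,\quad\eta_2=\zeta_1+\zeta_2,\quad
Y=\theta^{-1}(\Psi_1-\Psi_2),\quad Z=z+\Psi_2 .
\]
All derivatives of $\Psi_i$ are $O(\theta)$. Hence all derivatives of $Y$ and $Z$ are
bounded, and $\nabla Z=(0,1)+O(\theta)$.

Suppose that $\operatorname{dist}(J_1,J_2)\ge\theta$. By \eqref{curv},
$|\partial_y\Psi_i+\frac12(\om_i+\om_i')|\le\theta/4$, so $|\partial_yY|\ge\frac12$. If $c_0$
is small, the Jacobian of $(Y,Z)$ is then at least $\frac14$ in absolute value. Thus
$|\nabla\Phi|\gtrsim|\eta|$, while all derivatives of $\Phi$ are $O(|\eta|)$. Integration by
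parts gives
\begin{equation}\label{kernel}
|\mathcal K|\lesssim\la^2(1+|\eta|)^{-3}.
\end{equation}
If instead $\theta=\theta_0$, then $|\eta_1|\le2\la\theta^2\le8$. We absorb $e^{i\eta_1Y}$
into the amplitude and integrate by parts in $z$, which again gives \eqref{kernel}.

For fixed $(\om_1',\om_2')$, the affine map $(\om_1,\om_2)\mapsto\eta$ has Jacobian
$\theta n_1n_2\approx\theta\la^2$. The same holds with the primed and unprimed variables
exchanged. By Schur's test the form has norm $O(\theta^{-1})$.
\end{proof}

We can now prove \eqref{pair}. For $i=1,2$ write
\[
W_{J_i}(t,x)=\sum_ne^{i(ny+n^2t)}G_{i,n}(x),\qquad
G_{i,n}(x)=\la^{1/2}\int_{J_i}e^{in(\om z+\om^2R(x,\om))}h_n(\om)\,d\om .
\]
Tile the plane by rectangles $b$ with sides $c_1/(4N)$ in $y$ and $c_1/(4L)$ in $z$, and
keep those that meet $X$. They lie in $\frac12B$, and $|b|\approx(NL)^{-1}$. For
$\gamma\in\{0,1\}^2$ let
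$\tilde\partial^\gamma=(N^{-1}\partial_y)^{\gamma_1}(L^{-1}\partial_z)^{\gamma_2}$, and set
\[
m_i(b)=\sum_n\sum_\gamma\frac1{|b|}\int_b|\tilde\partial^\gamma G_{i,n}|^2 .
\]

The fundamental theorem of calculus in each variable gives
$\sup_b|F|\lesssim\sum_\gamma|b|^{-1}\int_b|\tilde\partial^\gamma F|$. Apply this to
$F(x')=\sum_ne^{i(ny+n^2t)}G_{i,n}(x')$, with $t$ and $y$ frozen. For $(y,z)\in b$ we get
\[
|W_{J_i}(t,y,z)|\lesssim\sum_\gamma\frac1{|b|}\int_b
\Bigl|\sum_ne^{i(ny+n^2t)}\tilde\partial^\gamma G_{i,n}(x')\Bigr|\,dx' .
\]
For each $x'$ the inner sum has the form in \eqref{defA}, and $y$ ranges over an interval of
length at most $1/N$. Minkowski's inequality therefore yields
\begin{equation}\label{onebox}
\|W_{J_i}\|_{L^p_tL^q_x(\T\times b)}\lesssim(NL)^{-1/q}A_{p,q}(\la,D)\,m_i(b)^{1/2}.
\end{equation}

To sum over the rectangles we claim that
\begin{equation}\label{boxsum}
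\sum_bm_1(b)m_2(b)\lesssim NLD\,\|h\|_{J_1}^2\|h\|_{J_2}^2 .
\end{equation}
The difference set $b_0=b-b$ does not depend on $b$, and $|b_0|=4|b|$. The left side of
\eqref{boxsum} is at most
\begin{equation}\label{shift}
\sum_{n_1,n_2}\sum_{\gamma,\gamma'}\frac1{|b|^2}\int_{b_0}\int_{\frac12B}
|\tilde\partial^\gamma G_{1,n_1}(x)|^2\,|\tilde\partial^{\gamma'}G_{2,n_2}(x+v)|^2\,dx\,dv .
\end{equation}
On $J_i$ we have $n|\om|\lesssim L$ and $n\om^2\lesssim N\le L$. So applying
$\tilde\partial^\gamma$ to $G_{i,n}$ only inserts an amplitude with bounded
$x$-derivatives. Translation by $v=(v_1,v_2)\in b_0$ translates this amplitude and
multiplies it by
\[
\exp\bigl(in\om v_2+in\om^2(R(x+v,\om)-R(x,\om))\bigr).
\]
This factor also has bounded $x$-derivatives on $\frac34B$, because $|v|\lesssim1/N$. Hence
$e^{iny}\,\tilde\partial^\gamma G_{i,n}(x+v)$ has the form $T_ih_n(x)$ of
Lemma~\ref{bilinear}, uniformly in $v\in b_0$. The inner integral in \eqref{shift} is
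therefore $O(D\|h_{n_1}\|^2_{L^2(J_1)}\|h_{n_2}\|^2_{L^2(J_2)})$, which proves
\eqref{boxsum}.

Finally, we use $\ell^2\subset\ell^{q/2}$ and Minkowski's inequality in $L^{p/2}_t$. This is
where the hypothesis $p,q\ge4$ is needed. Together with H\"older's inequality,
\eqref{onebox} and \eqref{boxsum}, they give
\begin{align*}
\|W_{J_1}W_{J_2}\|_{L^{p/2}_tL^{q/2}_x(\T\times X)}
&\lesssim\Bigl(\sum_b\|W_{J_1}W_{J_2}\|^2_{L^{p/2}_tL^{q/2}_x(\T\times b)}\Bigr)^{1/2}\\
&\lesssim(NL)^{-\frac2q}A_{p,q}(\la,D)^2\,(NLD)^{\frac12}\,\|h\|_{J_1}\|h\|_{J_2}.
\end{align*}
Since $NL=\la^2D^{-3}$, this is \eqref{pair}. The proof of Proposition~\ref{transfer} is
complete.\qed

\section{Sharpness, and the remaining exponents}\label{sec4}

We first prove the lower bounds in Theorems~\ref{main} and \ref{endpoint}. The examples are
those used for $p=q$ in \cite{HS}. We keep the normalization of Section~\ref{sec2}.

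If $f=E_nf$, then $|U(t)f|=|f|$ for all $t$. So \eqref{str} implies
$\|E_n\|_{L^2\to L^q}\lesssim n^s$ for $n\ge1$. The exponent in \eqref{sogge} is optimal on
every closed manifold \cite[\S5.1]{So17}, and hence $s\ge\sigma(q)$.

Next, let $E_n(x,x')$ be the kernel of $E_n$ and let $d_n$ be its rank. Given $x_0\in M$,
take $f=\sum_{\la\le n<2\la}E_n(\cdot,x_0)$. By \eqref{sogge} with $q=\infty$, we have
$\|f\|_2\lesssim\la^{d/2}$. Applying \eqref{bern} to $U(t)f$, we find that
\[
\Bigl\|\sum_{\la\le n<2\la}e^{itn^2}E_n(x_0,x_0)\Bigr\|_{L^p(\T)}
\lesssim\la^{\frac dq+\frac d2}S_{p,q}(\la).
\]
Integration in $x_0$ gives
\begin{equation}\label{trace}
\Bigl\|\sum_{\la\le n<2\la}d_ne^{itn^2}\Bigr\|_{L^p(\T)}
\lesssim\la^{\frac dq+\frac d2}S_{p,q}(\la).
\end{equation}
For large $\la$ and $|t|\le(2\la)^{-2}$, Weyl's law shows that the sum has real part
$\gtrsim\la^d$. Thus $S_{p,q}(\la)\gtrsim\la^{\sob(p,q)}$, and \eqref{str} forces
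$s\ge\sob(p,q)$. This finishes the proof of Theorem~\ref{main}.

For $p=4$ we use a theorem of Colin de Verdi\`ere \cite{CdV}: for large
$n\equiv\alpha\pmod4$, the rank $d_n$ is a polynomial in $n$ of degree $d-1$. An $L^4(\T)$
norm is monotone in nonnegative Fourier coefficients. Hence the left side of \eqref{trace}
is $\gtrsim\la^{d-1}\|\Theta\|_4$, where
\[
\Theta(t)=\sum_{\la\le n<2\la,\ n\equiv\alpha\ (4)}e^{itn^2}.
\]
The lower bound for $\|\Theta\|_4$ is classical, and we recall the argument. Let
$r\le\la^{1/2}$ be odd, let $(a,r)=1$, and let $t=2\pi a/r+\tau$ with
$|\tau|\le(2\la)^{-2}$. Split the sum into blocks of $r$ consecutive terms, and freeze
$e^{i\tau n^2}$ on each block. The total error, including the incomplete block, is $O(r)$.
Each complete block contributes the same Gauss sum, of modulus $r^{1/2}$, times a factor
$e^{i\vartheta}$ with $|\vartheta|\le1$. So $|\Theta(t)|\gtrsim\la r^{-1/2}$ for large $\la$.
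These arcs are disjoint, and therefore
\[
\|\Theta\|_4^4\gtrsim\la^2\sum_{r\le\la^{1/2},\ r\text{ odd}}\frac{\varphi(r)}{r^2}
\gtrsim\la^2\log\la,
\]
where $\varphi$ is Euler's function. By \eqref{trace},
$S_{4,q}(\la)\gtrsim\la^{\frac{d-1}2-\frac dq}(\log\la)^{1/4}$. This finishes the proof of
Theorem~\ref{endpoint}.

\begin{proof}[Proof of Theorem~\ref{equiv}]
Since $\mu(4,6)=1/6$ when $d=2$, (c) implies (a).

If (b) holds, then Proposition~\ref{transfer} gives
$S_{4,6}(\la)\lesssim_\e\la^{1/6+\e}$ on every Zoll surface. Interpolation and \eqref{bern}
give $S_{p,q}(\la)\lesssim_\e\la^{\sob(p,q)+\e}$ on the polygon with vertices $(0,0)$,
$(\frac14,0)$, $(\frac14,\frac16)$, $(0,\frac12)$. This is the set where
$\sob(p,q)\ge\sigma(q)$. H\"older's inequality in $t$ handles the other pairs, and summing
over dyadic $\la$ proves (c).

It remains to show that (a) implies (b). At the cost of a factor $O(\log2\la)$ we may assume
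that all $n$ are exactly divisible by the same power $2^j$. The substitution
$(t,y)\mapsto(4^jt,2^jy)$ replaces $\la$ by $2^{-j}\la$ and $I$ by $2^jI$, and it reduces us
to odd $n$. If the new interval has length greater than $1$, periodicity in $y$ reduces us to
intervals of length $1$. If the new $\la$ is bounded, the estimate is trivial. For $n=2k+1$
we have $ny+n^2t=y+t+2ky+4k(k+1)t$. It is therefore enough to prove that, for some fixed
$c>0$, large $\la$ and $1\le N\le\la$,
\begin{equation}\label{conv}
\|w\|_{L^4_tL^6_y(\T\times[-c/N,c/N])}\lesssim_\e\la^\e N^{-1/6}\|a\|_{\ell^2},
\end{equation}
where
\[
w(t,y)=\sum_{\la/4\le k\le\la}a_ke^{i(ky+k(k+1)t)}.
\]

Put $\theta=(N/\la)^{1/2}$ and $L=\la\theta$. On the unit sphere $S^2\subset\R^3$ let
\[
Z_\om(x)=x_3+i(x_1\cos\om+x_2\sin\om),\qquad u_k=\frac1\theta\int_0^\theta Z_\om^k\,d\om .
\]
Each $Z_\om^k$ is a highest weight spherical harmonic of degree $k$. We have the standard
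formulas
\[
\langle Z_\om^k,Z_{\om'}^k\rangle=\|Z_0^k\|_2^2\,\cos^{2k}\tfrac{\om-\om'}2,\qquad
\|Z_0^k\|_2^2\approx k^{-1/2}.
\]
Thus $u_k$ is a spherical harmonic of degree $k$ with $\|u_k\|_2\lesssim L^{-1/2}$.

Write $x=(\cos z\sin y,\ \sin z,\ \cos z\cos y)$, and let
$b=\{|y|\le c/N,\ |z|\le c/L\}$. For $x\in b$ and $0\le\om\le\theta$,
\[
Z_\om=e^{iy}+O(z^2+|y|\theta^2+|z|\theta)=e^{iy}e^{H(x,\om)/\la},\qquad H=O(c).
\]
Hence $u_k(x)=e^{iky}\,\Gamma(k/\la,x)$ on $b$, where
$\Gamma(\kappa,x)=\theta^{-1}\int_0^\theta e^{\kappa H(x,\om)}\,d\om$ is entire in $\kappa$.
If $c$ is small, then $|\Gamma-1|\le\frac12$ for $|\kappa|\le2$. By Cauchy's estimates,
$1/\Gamma=\sum_{m\ge0}\gamma_m(x)\kappa^m$ with $|\gamma_m|\le2^{1-m}$. Consequently, on $b$,
\[
w(t,y)=\sum_{m\ge0}\gamma_m(x)\,e^{-it\Delta_g}f_m(x),\qquad
f_m=\sum_ka_k(k/\la)^mu_k .
\]
By orthogonality $\|f_m\|_2\lesssim L^{-1/2}\|a\|_{\ell^2}$. Since $w$ does not depend on
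$z$, taking the $L^4_tL^6_x(\T\times b)$ norm and applying (a) gives
\[
L^{-1/6}\|w\|_{L^4_tL^6_y(\T\times[-c/N,c/N])}
\lesssim_\e\la^{1/6+\e}L^{-1/2}\|a\|_{\ell^2}.
\]
Because $\la^{1/6}L^{-1/3}=N^{-1/6}$, this is \eqref{conv}.
\end{proof}

\end{document}
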